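\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{thmS}{Sullivan's Theorem}

\newcommand{\omC}{\widehat{\mathbb{C}}}
\newcommand{\pa}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\mc}{\mathcal}

\begin{document}
\title[A counting proof for wandering Julia components]
{A counting proof for wandering Julia components of cubic rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cui, Peng and Yang that all but finitely many iterates of a wandering Julia component of a cubic rational map have at most two complementary components.
\end{abstract}
\maketitle

\section{Introduction}
Consider a rational map $f:\omC\to\omC$ of degree at least two, with Fatou set $F_f$, Julia set $J_f$ and set of critical values $V_f$. The components of $F_f$ and of $J_f$ are called Fatou domains and Julia components. Each is mapped by $f$ onto a component of the same kind, so its preimage consists of at most $\deg f$ components. A component is {\bf wandering} if its forward images are pairwise distinct. For this background see \cite{Be,Mi}.

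The behavior of Fatou domains is described by the following result, in which we include the classification of periodic domains \cite{Su}, \cite[\S16]{Mi}.

\begin{thmS}
Every Fatou domain is mapped by some iterate of $f$ onto a periodic one, which is an attracting (possibly superattracting) domain, a parabolic domain, a Siegel disc or a Herman ring.
\end{thmS}

Julia components, in contrast, can wander. For polynomials the wandering ones are points, by Branner and Hubbard \cite{BH} in degree three, and by Qiu and Yin \cite{QY} and Kozlovski and van Strien \cite{KS} in general. For rational maps they can be Jordan curves, as McMullen \cite{Mc} discovered. Pilgrim and Tan \cite{PT} showed that points and Jordan curves are the only possibilities when $f$ is geometrically finite. Recently Zeng \cite{Ze} showed that a wandering Julia component which meets the boundary of a Fatou domain is a point.

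Call a complementary component of a continuum a {\bf hole} of it, and call the continuum {\bf full} if it has just one hole. Cui, Peng and Tan \cite{CPT} proved that wandering Julia components eventually have at most two holes, provided that $V_f$ meets no more than one full wandering Julia component. Cui, Peng and Yang \cite{CPY} removed this proviso in degree three. The purpose of this note is to give a simpler proof of their theorem.

\begin{thm}[Cui--Peng--Yang]\label{thm:main}
If $K$ is a wandering Julia component of a cubic rational map $f$ with disconnected Julia set, then $\omC\sm f^n(K)$ has at most two components for all large $n$.
\end{thm}

The bound is attained by the cubic maps of Godillon \cite{Go}.

We keep the outline of \cite{CPY}: the conclusion holds in any degree under either of two conditions on the critical values (\S2), and every cubic map satisfies one of them (\S3). Both steps get new proofs. In \cite{CPY} the first step, later adapted in \cite{GXY}, rests on two first return maps, an ordering of the orbit of $K$, and an analysis of the limits of nested holes. We replace all this by a count. For a suitable forward invariant set $Y$, we count the iterates of $K$ having at least three holes that meet $f^{-k}(Y)$. If the conclusion failed, this number would tend to infinity with $k$, but it turns out to be eventually non-increasing. The second step in \cite{CPY} uses McMullen's straightening theorem for periodic Julia components \cite{Mc}, with a supplement on Siegel discs extracted from its proof. We use the Schwarz lemma instead. Thus Sullivan's Theorem is the only deep result that we need.

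The count is modeled on Ye's proof \cite{Ye} that Fatou domains do not wander, in which the hyperbolic area of a whole orbit is compared with that of the shifted orbit. It is also akin to the count of branch points of growing trees by Blokh and Levin \cite{BL}.

\section{Holes of wandering Julia components}
This section treats maps of any degree. The following criterion is due to \cite{CPT} in case (a) and to \cite{CPY} in case (b).

\begin{thm}\label{thm:criterion}
Suppose that $J_f$ is disconnected and that one of the following holds:
\begin{itemize}
\item[(a)] at most one wandering Julia component meets $V_f$;
\item[(b)] no wandering Julia component contains two points of $V_f$.
\end{itemize}
If $K$ is a wandering Julia component, then $f^n(K)$ has at most two holes for all large $n$.
\end{thm}

By a {\bf disc} or an {\bf annulus} we mean a domain in $\omC$ whose complement has exactly one or exactly two components, respectively. We use two standard facts. First, two distinct Julia components are separated by a Jordan curve in $F_f$; the same holds for the components of any compact subset of $\omC$ and its complement \cite{Ne}. Second, by the Riemann--Hurwitz formula, the components of $f^{-1}(A)$ are discs if $A$ is a disc containing at most one critical value, and are annuli if $A$ is an annulus containing none.

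Fix a wandering Julia component $K$ and put $K_n=f^n(K)$. These continua are pairwise disjoint, so after replacing $K$ by an iterate we may assume that none of them meets $V_f$. For $X\subset\omC$ put
$$
S(X)=\{n\ge 0:\ X\text{ meets at least three holes of }K_n\}.
$$
The first lemma is the analogue of the fact that attaching an arc to a tree creates at most one new branch point.

\begin{lem}\label{lem:add}
Let $X\subset\omC$, and let $E$ be a connected set disjoint from every $K_n$. Then $S(X\cup E)\sm S(X)$ has at most one element. In particular, $S(X)$ is finite when $X$ is a finite union of such sets $E$.
\end{lem}

\begin{proof}
Suppose that $m\ne n$ both lie in $S(X\cup E)\sm S(X)$. Then for each of $K_m$ and $K_n$, the set $X$ meets exactly two holes and $E$ lies in a third one. Let $D_m$ be the hole of $K_m$ containing $K_n$, and $D_n$ the hole of $K_n$ containing $K_m$. The set $\omC\sm D_m$ is connected, contains $K_m$ and misses $K_n$, so it lies in $D_n$. That is,
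$$
D_m\cup D_n=\omC.
$$
Since $X$ meets a hole of $K_n$ other than $D_n$, it meets $D_m$. Hence $E$ misses $D_m$. By symmetry $E$ misses $D_n$ as well, which is absurd. The last assertion follows by induction from $S(\emptyset)=\emptyset$.
\end{proof}

\begin{lem}\label{lem:pull}
Let $X\subset\omC\sm K_{n+1}$.
\begin{itemize}
\item[(1)] If $X\cup V_f$ meets at most two holes of $K_{n+1}$, then $f^{-1}(X)$ meets at most two holes of $K_n$.
\item[(2)] If one hole of $K_{n+1}$ contains $X$ and all but at most one of the critical values, then $f^{-1}(X)$ lies in one hole of $K_n$.
\end{itemize}
\end{lem}

\begin{proof}
A failure of either conclusion is witnessed by at most three points, so we may assume that $X$ is finite.

(1) Cover $X\cup V_f$ by two disjoint closed Jordan discs which miss $K_{n+1}$. The complement of their union is an annulus $A\supset K_{n+1}$ without critical values, so the component $A'$ of $f^{-1}(A)$ containing $K_n$ is an annulus. The two components of $\omC\sm A'$ cover $f^{-1}(X)$, and each lies in a hole of $K_n$.

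(2) Use a single closed Jordan disc in the given hole, covering $X$ and the critical values in that hole. Its complement $A$ is a disc with at most one critical value. So $A'$ is now a disc, and $\omC\sm A'$ lies in one hole of $K_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Suppose that infinitely many $K_n$ have at least three holes. We are free to restart the orbit at any of these, as late as we wish. In particular we assume throughout that $K_0$ has at least three holes.

Choose finitely many Fatou domains (at least one) and non-wandering Julia components whose union contains
\begin{itemize}
\item every critical value lying outside the wandering Julia components, and
\item for any two wandering Julia components meeting $V_f$, a Jordan curve separating them.
\end{itemize}
Let $Y$ be the union of their forward orbits and put $Y_k=f^{-k}(Y)$. Then $Y=Y_0\subset Y_1\subset\cdots$, and these sets miss every $K_n$. By Sullivan's Theorem each $Y_k$ is a finite union of connected sets, so $S(Y_k)$ is finite by Lemma \ref{lem:add}.

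\medskip
\noindent{\bf Claim 1}. Each hole $D$ of each $K_n$ meets $Y_k$ for all large $k$.

\smallskip
Otherwise the iterates of $f$ omit $Y$ on $D$, so $D\subset F_f$ by Montel's theorem. As $\pa D\subset K_n$, the hole $D$ is a Fatou domain. It wanders because $\pa f^j(D)\subset K_{n+j}$ for all $j$, contrary to Sullivan's Theorem.

\medskip
\noindent{\bf Claim 2}. After restarting the orbit, $\#S(Y_k\cup V_f)\le\#S(Y_k)+1$ for all $k$.

\smallskip
In case (a), either $V_f\subset Y$, or $V_f\subset Y\cup E$ where $E$ is the one wandering Julia component meeting $V_f$. Since $E$ is not among the $K_n$, Lemma \ref{lem:add} gives the claim.

In case (b), note that $S(Y\cup V_f)$ is finite by Lemma \ref{lem:add}. Restart the orbit so that
\begin{equation}\label{eq:two}
Y\cup V_f\text{ meets at most two holes of each }K_n.
\end{equation}
Suppose that $Y_k$ lies in one hole of $K_{n+1}$. By \eqref{eq:two}, any critical values outside this hole lie together in a second hole, which misses $Y$. There is at most one of them, because by (b) any two points of $V_f\sm Y$ are separated by a curve in $Y$. So $Y_{k+1}$ lies in one hole of $K_n$, by Lemma \ref{lem:pull}(2).

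By induction, if $Y$ lies in one hole of $K_n$, then $Y_n$ lies in one hole of $K_0$. Claim~1 rules this out for large $n$. Restarting once more, we may assume that $Y$ meets two holes of every $K_n$. By \eqref{eq:two} these two holes contain $V_f$. Hence $S(Y_k\cup V_f)=S(Y_k)$ for all $k$, and Claim 2 follows.

\medskip
Now we count. By Lemma \ref{lem:pull}(1), the shift $n\mapsto n+1$ maps $S(Y_{k+1})$ into $S(Y_k\cup V_f)$. For large $k$ the latter set also contains $0$, by Claim 1, and $0$ is not in the image of the shift. Therefore
$$
\#S(Y_{k+1})\le\#S(Y_k\cup V_f)-1\le\#S(Y_k)
$$
for large $k$, and $\#S(Y_k)$ is bounded. But by Claim 1, the increasing union of the sets $S(Y_k)$ contains every $n$ for which $K_n$ has at least three holes, so it is infinite. This contradiction proves the theorem.
\end{proof}

\noindent{\bf Remark}. In \cite{CPT,CPY}, conditions (a) and (b) are imposed only on full wandering components. We do not need this refinement, but the proof gives it. Claim 1 applies to the holes of any wandering Julia component. So, replacing $Y$ by some $Y_k$, we may assume that $Y$ meets two holes of each non-full wandering component $E$ meeting $V_f$. As in Lemma \ref{lem:add}, the hole of $K_n$ containing $E$ then meets $Y$, and in Claim 2 the critical values in $E$ can be treated like those in $Y$. We also note that pulling back annuli and applying Sullivan's Theorem to holes are devices already used in \cite{CPY}.

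\section{Critical values outside wandering components}
It remains to limit the number of critical values in wandering Julia components. The statement we need is a form of \cite[Theorem 3.1]{CPY}.

\begin{thm}\label{thm:two}
If $J_f$ is disconnected, then at least two critical values of $f$ lie outside the union of the wandering Julia components.
\end{thm}

As in \cite{CPY}, we reduce to the case of Herman rings and find two cycles of Julia components on their boundaries. We then cut the sphere along an invariant subset of $F_f$, in the spirit of \cite{Sh} but with no surgery, and apply the classical expansion of the hyperbolic metric.

\begin{lem}\label{lem:curve}
Suppose that $F_f$ contains at most one critical value. Then every Jordan curve $\gamma\subset F_f$ which separates $J_f$ is mapped into a Herman ring by some iterate of $f$.
\end{lem}

\begin{proof}
If not, then by Sullivan's Theorem some $f^n(\gamma)$ lies in a disc $P\subset F_f$, namely a neighborhood of an attracting periodic point, an attracting petal or a Siegel disc. The components of $f^{-j}(P)$ lie in $F_f$, so each contains at most one critical value, and by induction on $j$ they are all discs. Thus $\gamma$ lies in a disc contained in $F_f$. The complement of this disc is connected and contains $J_f$, so $\gamma$ does not separate $J_f$.
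\end{proof}

On a Herman ring of period $p$, the map $f^p$ is conformally conjugate to a rotation. So the ring is foliated by analytic Jordan curves, its {\bf invariant circles}, each mapped bijectively onto itself by $f^p$. Each of the two boundary components of the ring is mapped into itself by $f^p$, and every neighborhood of it contains an invariant circle.

\begin{proof}[Proof of Theorem \ref{thm:two}]
Suppose that at most one critical value lies outside the wandering Julia components. Since $J_f$ is disconnected, Lemma \ref{lem:curve} shows that $f$ has a cycle of Herman rings, say of period $p$. Let $\mc L$ be the finite family of Julia components containing a boundary component of one of these $p$ rings. Then $f$ permutes $\mc L$, and $f^p$ fixes each member. If we choose one invariant circle in each ring, these $p$ circles cut the sphere into $p+1$ regions, and each region contains a member of $\mc L$. So $\#\mc L>p$, and $\mc L$ contains at least two cycles.

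Consider the Julia components which belong to $\mc L$ or meet $V_f$, and for each pair of them choose a Jordan curve in $F_f$ separating the pair. Let $Z$ be the closure of the union of the forward orbits of these finitely many curves, so that $f(Z)\subset Z$. By Lemma \ref{lem:curve} each curve lands in a Herman ring, where its returns stay between two invariant circles. Hence $Z$ is a compact subset of $F_f$.

For $L\in\mc L$, let $U(L)$ be the component of $\omC\sm Z$ containing $L$. These domains are pairwise disjoint, and they contain no critical value belonging to a wandering Julia component. So at most one of them meets $V_f$. Since $\mc L$ contains two cycles, we can choose $L\in\mc L$ such that $U(f^i(L))\cap V_f=\emptyset$ for all $i\ge0$.

Put $U=U(L)$, and let $U'$ be the component of $f^{-p}(U)$ containing $L$. For $0\le i\le p$, the connected set $f^i(U')$ contains $f^i(L)$, and it misses $Z$ because $f(Z)\subset Z$. So it lies in $U(f^i(L))$. It follows that $U'\subset U$, and that the proper map $f^p:U'\to U$ has no critical points and is therefore a covering. Moreover $U'\ne U$, since otherwise Montel's theorem would give $L\subset U\subset F_f$. By the Schwarz--Pick lemma, the hyperbolic metrics satisfy
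$$
(f^p)^*\rho_U=\rho_{U'}>\rho_U\quad\text{on }U'.
$$
But $U'$ is a neighborhood of $L$, so it contains an invariant circle of one of the $p$ rings. Then $f^p$ maps this circle bijectively onto itself while strictly increasing its $\rho_U$-length, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A cubic map has at most four critical values. By Theorem \ref{thm:two}, no more than two of them lie in wandering Julia components. If two lie in the same wandering component, then condition (a) of Theorem \ref{thm:criterion} holds. Otherwise condition (b) holds. In both cases that theorem gives the conclusion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} A. F. Beardon, \emph{Iteration of Rational Functions}, Graduate Texts in Mathematics 132, Springer, 1991.

\bibitem{BL} A. Blokh and G. Levin, An inequality for laminations, Julia sets and `growing trees', \emph{Ergodic Theory Dynam. Systems} 22 (2002), 63--97.

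\bibitem{BH} B. Branner and J. H. Hubbard, The iteration of cubic polynomials, Part II: patterns and parapatterns, \emph{Acta Math.} 169 (1992), 229--325.

\bibitem{CPT} G. Cui, W. Peng and L. Tan, On the topology of wandering Julia components, \emph{Discrete Contin. Dyn. Syst.} 29 (2011), 929--952.

\bibitem{CPY} G. Cui, W. Peng and L. Yang, Wandering Julia components of cubic rational maps, arXiv:2308.15125.

\bibitem{GXY} Y. Gao, L. Xu and L. Yang, Non-recurrent rational maps with disconnected Julia set, arXiv:2509.06645.

\bibitem{Go} S. Godillon, A family of rational maps with buried Julia components, \emph{Ergodic Theory Dynam. Systems} 35 (2015), 1846--1879.

\bibitem{KS} O. Kozlovski and S. van Strien, Local connectivity and quasi-conformal rigidity of non-renormalizable polynomials, \emph{Proc. Lond. Math. Soc.} 99 (2009), 275--296.

\bibitem{Mc} C. McMullen, Automorphisms of rational maps, in \emph{Holomorphic Functions and Moduli I}, Springer, 1988, 31--60.

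\bibitem{Mi} J. Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Princeton University Press, 2006.

\bibitem{Ne} M. H. A. Newman, \emph{Elements of the Topology of Plane Sets of Points}, 2nd ed., Cambridge University Press, 1951.

\bibitem{PT} K. Pilgrim and L. Tan, Rational maps with disconnected Julia set, \emph{Ast\'erisque} 261 (2000), 349--384.

\bibitem{QY} W. Qiu and Y. Yin, Proof of the Branner--Hubbard conjecture on Cantor Julia sets, \emph{Sci. China Ser. A} 52 (2009), 45--65.

\bibitem{Sh} M. Shishikura, On the quasiconformal surgery of rational functions, \emph{Ann. Sci. \'Ecole Norm. Sup.} 20 (1987), 1--29.

\bibitem{Su} D. Sullivan, Quasiconformal homeomorphisms and dynamics I. Solution of the Fatou--Julia problem on wandering domains, \emph{Ann. of Math.} 122 (1985), 401--418.

\bibitem{Ye} Z. Ye, Hyperbolic area of Fatou components and new proofs of no-wandering-domain theorems, arXiv:2609.23834.

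\bibitem{Ze} J. Zeng, Wandering exposed Julia components of rational maps, arXiv:2610.31055.

\end{thebibliography}
\end{document}
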